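# A short proof that orthoscheme complexes of modular semilattices are CAT(0)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirai proved that the orthoscheme complex of a modular semilattice of finite rank is CAT(0) by determining all its geodesics. We give a short proof by Gromov's link criterion. The modular law and the flag condition force two geodesics with the same endpoints to start inside one principal ideal, and this excludes short circles in links. The earlier theorem for modular lattices is not assumed and is reproved as a special case.

## 1. Introduction

All posets in this paper have finite rank, meaning that the lengths of their chains are bounded. They may be infinite. A subset is *bounded* if it has an upper bound. In a meet-semilattice of finite rank, every bounded pair has a join.

A *modular semilattice* is a meet-semilattice $L$, with least element $0$, such that:

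* every principal ideal $[0,p]$ is a modular lattice;
* (*flag condition*) any three pairwise bounded elements are bounded.

Modular lattices and their duals are examples. If $L$ is a modular semilattice, so is $L_{\ge a}=\{p:p\ge a\}$.

Let $r(p)$ be the rank of $p$, let $n$ be the largest rank, and put
$$\varphi(p)=e_1+\dots+e_{r(p)}\in\mathbb R^n .$$
The *orthoscheme complex* $K(L)$ of Brady and McCammond [BM] is the simplicial complex of chains of $L$. Each simplex is metrized so that the affine extension of $\varphi$ is isometric on it, and $K(L)$ has the resulting length metric.

**Theorem** (Hirai [H, Theorem 1.2]). *If $L$ is a modular semilattice of finite rank, then $K(L)$ is CAT(0).*

### Previous work

Brady and McCammond [BM] conjectured the theorem for modular lattices. Haettel, Kielak and Schwer [HKS] proved it for complemented modular lattices. Chalopin, Chepoi, Hirai and Osajda [CCHO] proved it for all modular lattices and for median semilattices, and conjectured the general case. Tounai [T] showed that the flag condition is necessary and sufficient when the principal ideals are distributive.

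To my knowledge, Hirai's is the only previous proof of the general case. It establishes uniqueness of geodesics, and it uses:

* the theorem for modular lattices and a gluing theorem for gated amalgams, both from [CCHO];
* an extension of the Dedekind–Birkhoff theorem to four chains;
* an extension of Owen's formula for geodesics in tree space;
* a supermodularity argument that identifies the unique shortest candidate.

Hirai reports that an attempt to use the link condition did not succeed [H, §1].

### What is new

The contribution is a proof by the link condition that uses none of these ingredients. It has three steps.

1. In the tangent cone at $0$, two geodesics with the same endpoints start inside one principal ideal (Lemma 2).
2. Hence the link of $0$ contains no isometrically embedded circle of length less than $2\pi$ (Proposition 3).
3. Every other link reduces to this case by joins and one subdivision (Section 5).

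Lemma 1 is contained in [H, Lemmas 2.6 and 2.10]. The elements $p_i\vee q_i$ in the proof of Lemma 2 come from the proof of [H, Proposition 3.9], which treats a special class of endpoints using the structure of metric intervals. Here the construction is applied to arbitrary endpoints and needs only the modular law. The join decomposition of links is from [BM], and the subdivision is Walker's interval subdivision [W], whose metric form also appears in [CCHO]. All of these are proved below. Unlike Hirai's proof, ours does not give a formula for geodesics.

## 2. Standard facts

Distances in links are truncated at $\pi$, which does not affect the CAT(1) property. A *short circle* is an isometrically embedded circle of length less than $2\pi$.

We use three textbook facts. In the first two, complexes have finitely many isometry types of simplices. By finiteness of rank, this holds for $K(L)$ and all its links.

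**(A)** [BH, II.5.4] A simply connected piecewise Euclidean complex is CAT(0) if its vertex links are CAT(1). A piecewise spherical complex is CAT(1) if its vertex links are CAT(1) and it contains no short circle.

**(B)** [BH, I.7.29] A geodesic segment in such a complex is a concatenation of finitely many segments, each contained in a simplex.

**(C)** [BH, II.3.15] A spherical join of CAT(1) spaces is CAT(1).

## 3. How geodesics start

Fix a modular semilattice $L$. Let $\Sigma(L)$ be the link of $0$ in $K(L)$, and let $(X,d)$ be the Euclidean cone over $\Sigma(L)$.

Concretely, $X$ consists of the formal sums $x=\sum\lambda_p\,p$ with $\lambda_p\ge0$ whose support is a chain, where $0\in L$ is identified with the zero vector. The sums supported in a given chain form a *cell*. The linear extension $\varphi=(\varphi_1,\dots,\varphi_n)\colon X\to\mathbb R^n$ is 1-Lipschitz and identifies each cell with a convex Euclidean cone. Thus
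$$d(x,y)=|\varphi(x)-\varphi(y)|\qquad\text{if $x,y$ lie in a common cell.}$$
We identify $\Sigma(L)$ with $\{x\in X:|\varphi(x)|=1\}$.

Let $\tau(x)\in L$ be the largest element of the support of $x$, with $\tau(0)=0$. For $a\in L$ put
$$a\wedge x=\sum\lambda_p\,(a\wedge p).$$
The map $x\mapsto a\wedge x$ sends each cell into a cell, and it fixes $x$ if $\tau(x)\le a$.

**Lemma 1.** *If $x,y$ lie in a common cell, then $d(a\wedge x,a\wedge y)\le d(x,y)$. The inequality is strict if $\tau(x)\le a$ and $\tau(y)\not\le a$.*

*Proof.* Choose a chain $0=c_0<c_1<\dots<c_k$ with $r(c_i)=i$ that contains both supports. If $x=\sum\lambda_jc_j$, then $\varphi_i(x)=\sum_{j\ge i}\lambda_j$.

By modularity of $[0,c_k]$, each difference $r(a\wedge c_i)-r(a\wedge c_{i-1})$ is $0$ or $1$. Let $I$ be the set of indices $i$ for which it is $1$. Then $\varphi(a\wedge x)$ is the vector $(\varphi_i(x))_{i\in I}$ followed by zeros, and likewise for $y$. Hence
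$$d(a\wedge x,a\wedge y)^2=\sum_{i\in I}\bigl(\varphi_i(x)-\varphi_i(y)\bigr)^2\le d(x,y)^2 .$$

Suppose $\tau(x)\le a$ and $\tau(y)\not\le a$, and let $i$ be least with $c_i\not\le a$. Then $a\wedge c_i=c_{i-1}=a\wedge c_{i-1}$, so $i\notin I$. Since $\varphi_i(x)=0<\varphi_i(y)$, the inequality is strict. ∎

A *geodesic string* is a sequence $x_0,\dots,x_m$ in $X$, with $m\ge1$, such that consecutive points lie in a common cell and $\sum_i d(x_i,x_{i+1})=d(x_0,x_m)$.

**Lemma 2.**

(a) *For every geodesic string $x_0,\dots,x_m$ there is $b\le\tau(x_m)$ such that $\tau(x_0)\vee b$ exists and $\tau(x_1)\le\tau(x_0)\vee b$.*

(b) *If $z,x^+,\dots,z^*$ and $z,x^-,\dots,z^*$ are geodesic strings with the same endpoints, then $\tau(z),\tau(x^+),\tau(x^-)$ have a common upper bound.*

*Proof.* (a) Put $t_i=\tau(x_i)$ and
$$p_i=t_0\wedge\dots\wedge t_i,\qquad q_i=t_i\wedge\dots\wedge t_m,\qquad v_i=p_i\vee q_i,\qquad x_i'=v_i\wedge x_i .$$
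The join $v_i$ exists because $p_i,q_i\le t_i$. Since $v_0=t_0$ and $v_m=t_m$, we have $x'_0=x_0$ and $x'_m=x_m$.

The elements $t_i$ and $t_{i+1}$ are comparable. If $t_i\le t_{i+1}$, then $p_{i+1}=p_i\le t_i$, and the modular law in $[0,t_{i+1}]$ gives
$$t_i\wedge v_{i+1}=t_i\wedge(p_i\vee q_{i+1})=p_i\vee(t_i\wedge q_{i+1})=v_i .$$
As $x_i=t_i\wedge x_i$, it follows that $x_i'=v_{i+1}\wedge x_i$. So $x'_i,x'_{i+1}$ are the images of $x_i,x_{i+1}$ under the single map $x\mapsto v_{i+1}\wedge x$. Symmetrically, if $t_{i+1}\le t_i$, they are the images under $x\mapsto v_i\wedge x$.

By Lemma 1, $d(x'_i,x'_{i+1})\le d(x_i,x_{i+1})$ for all $i$. The string is geodesic and its endpoints have not moved, so equality holds for all $i$.

If $t_1\le t_0$, take $b=0$. Otherwise $t_0<t_1$ and $v_1=t_0\vee q_1\ge t_0$. The map $x\mapsto v_1\wedge x$ preserves the distance between $x_0$ and $x_1$, so the strict case of Lemma 1 forces $t_1\le v_1$. Take $b=q_1$.

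(b) Let $b^+,b^-$ be given by (a). Each has a join with $\tau(z)$, and both lie below $\tau(z^*)$. By the flag condition, $\tau(z),b^+,b^-$ have a common upper bound. It lies above $\tau(z)\vee b^\pm\ge\tau(x^\pm)$. ∎

## 4. The link of the least element

**Proposition 3.** *For every modular semilattice $L$, the link $\Sigma(L)$ contains no short circle.*

*Proof.* Suppose $C\subset\Sigma(L)$ is a short circle, of length $\ell<2\pi$. The cone $Y\subset X$ over $C$ is an isometrically embedded flat cone of total angle $\ell$. Every sector of $Y$ of angle at most $\ell/2<\pi$ is isometric to a convex planar sector, so straight segments in it are geodesics of $X$. By (B), finitely many rays cut $Y$ into sectors that each lie in a cell.

Let $s(x)=\sum_i\varphi_i(x)$. This function is continuous, positively homogeneous, and positive for $x\neq0$. Choose a point $z\in C$ at which $s|_C$ is smallest, and let $z^*$ be the opposite point of $C$.

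The rays through $z$ and $z^*$ cut $Y$ into two sectors of angle $\ell/2$. Each contains a straight segment from $z$ to $z^*$, which misses the apex. Subdividing these segments gives geodesic strings $z,x^\pm,\dots,z^*$, where $x^+$ and $x^-$ are close to $z$ and lie on opposite sides of the ray through $z$.

By Lemma 2(b), there is $w\in L$ above $\tau(z),\tau(x^+),\tau(x^-)$. For each sign, the supports of $z$ and $x^\pm$, together with $w$, form a chain with largest element $w$. Let $\Delta^\pm$ be its cell. It contains the sector $S^\pm$ of $Y$ spanned by $z$ and $x^\pm$, and
$$\langle\varphi(x),\varphi(w)\rangle=s(x)\qquad(x\in\Delta^\pm).\tag{1}$$

Now take a short geodesic of $Y$ that crosses the ray through $z$ perpendicularly at $z$, with endpoints $y^\pm\in S^\pm\setminus\{z\}$. By Pythagoras, $\rho^\pm:=|\varphi(y^\pm)|>1$. Since $y^\pm/\rho^\pm\in C$, the choice of $z$ gives
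$$s(y^\pm)\ge\rho^\pm s(z)>s(z).\tag{2}$$

For $\varepsilon>0$, the point $z_\varepsilon=z+\varepsilon w$ lies in both $\Delta^+$ and $\Delta^-$. By (1),
$$d(y^\pm,z_\varepsilon)^2=d(y^\pm,z)^2-2\varepsilon\bigl(s(y^\pm)-s(z)\bigr)+\varepsilon^2r(w).$$
By (2), for small $\varepsilon$ this is less than $d(y^\pm,z)^2$ for both signs. Therefore
$$d(y^-,z_\varepsilon)+d(z_\varepsilon,y^+)<d(y^-,z)+d(z,y^+)=d(y^-,y^+),$$
contradicting the triangle inequality. ∎

## 5. The other links

Let $M$ be a modular lattice with least element $0$ and greatest element $1\ne0$. Its *diagonal link* $D(M)$ is the link of the edge $\{0,1\}$ in $K(M)$.

**Corollary 4.** *$D(M)$ contains no short circle.*

*Proof.* Let $M^*$ be the set of intervals $[a,b]$ of $M$, where $a\le b$, ordered by reverse inclusion. Its least element is $[0,1]$. It is a modular semilattice:

* The meet of $[a,b]$ and $[a',b']$ is $[a\wedge a',b\vee b']$.
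* The principal ideal of $[a,b]$ is isomorphic to $[0,a]\times[b,1]^{\rm op}$, a modular lattice of rank $r(a)+r(1)-r(b)$.
* If three intervals $[a_i,b_i]$ are pairwise bounded, then $a_i\le b_j$ for all $i,j$. So $[\bigvee a_i,\bigwedge b_i]$ is a common upper bound.

The endpoints of nested intervals form a chain. Hence $[a,b]\mapsto\frac12a+\frac12b$ extends to a map $F\colon K(M^*)\to K(M)$ that is affine on simplices.

The map $F$ is a bijection. To see this, encode a point of an order complex as the nondecreasing step function on the real unit interval that takes each value $p$ for a time equal to the coefficient of $p$, ignoring the values at the breakpoints. Every nondecreasing step function into $M^*$ has the form
$$t\mapsto[f(t/2),\,f(1-t/2)]$$
for a unique nondecreasing step function $f$ into $M$, and every such $f$ occurs. The map $F$ sends the displayed function to $f$.

If $a\le a'\le b'\le b$, the vectors $\varphi(a')-\varphi(a)$ and $\varphi(b)-\varphi(b')$ are orthogonal. So $F$ maps the edge from $[a,b]$ to $[a',b']$ to a segment of squared length
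$$\tfrac14\bigl(r(a')-r(a)+r(b)-r(b')\bigr),$$
which is one quarter of its squared length in $K(M^*)$. A Euclidean simplex is determined by its edge lengths. Thus $F$ identifies $K(M^*)$, scaled by $\frac12$, with a subdivision of $K(M)$.

The least element of $M^*$ goes to the midpoint of the edge $\{0,1\}$. Comparing the spaces of directions at this point gives
$$\Sigma(M^*)\cong S^0*D(M).$$
A factor embeds isometrically in a spherical join. So a short circle in $D(M)$ would give one in $\Sigma(M^*)$, contrary to Proposition 3. ∎

**Proof of the Theorem.** Let $\sigma=\{a_0<\dots<a_k\}$ be a simplex of $K(L)$. Extending $\sigma$ to a larger chain amounts to choosing chains independently below $a_0$, between consecutive $a_i$, and above $a_k$. Under $\varphi$, the edges in these different parts involve disjoint blocks of coordinates, so they are mutually orthogonal. This gives the decomposition (compare [BM, §4])
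$$\operatorname{Lk}(\sigma,K(L))\cong\Sigma([0,a_0]^{\rm op})*D([a_0,a_1])*\dots*D([a_{k-1},a_k])*\Sigma(L_{\ge a_k}),\tag{3}$$
in which empty factors are omitted.

We show that $\operatorname{Lk}(\sigma,K(L))$ is CAT(1) for all modular semilattices $L$ and all nonempty simplices $\sigma$, by induction on the dimension of the link. For an empty link there is nothing to prove.

Let $\Lambda$ be a factor in (3). It is itself the link of a simplex in the orthoscheme complex of a modular semilattice. Its vertex links are links of larger simplices in that complex, and their dimension is less than $\dim\Lambda\le\dim\operatorname{Lk}(\sigma,K(L))$. So they are CAT(1) by induction. By Proposition 3 or Corollary 4, $\Lambda$ contains no short circle. Hence $\Lambda$ is CAT(1) by (A), and the join (3) is CAT(1) by (C). This completes the induction.

In particular, all vertex links of $K(L)$ are CAT(1). The complex $K(L)$ is a simplicial cone with apex $0$, so it is simply connected. By (A), it is CAT(0). ∎
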